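\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\steta}{{\boldsymbol{\eta}}}
\newcommand{\f}{{\boldsymbol{f}}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\GG}{\overline{G}\otimes G}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\StOPW}{StOPW}

\begin{document}

\title{Sampling of stochastic operators by direct summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfander and Zheltov reconstruct the autocorrelation of a stochastic spreading
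function with a permissible support pattern from the autocorrelation of the
response to a weighted delta train. We prove their theorem by inserting the
response into the reconstruction series and summing it with Poisson's formula.
The computation takes three lines and is valid for generalized random processes.
The windows required by their theorems on product supports and on stationary
channels are obtained from a Vandermonde matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A radar or communication channel returns a superposition of delayed and
Doppler-shifted copies of its input $g$. With $e(\tau)=e^{2\pi i\tau}$, the
output is
\begin{equation}\label{eq:H}
(\HH g)(x)=\iint \steta(t,\nu)\,e(\nu x)\,g(x-t)\dd t\dd\nu .
\end{equation}
The weight $\steta$ is the \emph{spreading function} of $\HH$. In a random medium
it is a random process, and one wants to measure its \emph{autocorrelation}
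\[
R_\steta(t,\nu;t',\nu')=\E\bigl\{\steta(t,\nu)\,\overline{\steta(t',\nu')}\bigr\}.
\]

The main theorem of Pfander and Zheltov \cite[Theorem~12]{PZ} expresses $R_\steta$
through the autocorrelation of the response to a periodically weighted delta
train.\footnote{Theorem numbers of \cite{PZ} refer to its arXiv version. Boldface
marks random objects, and $\mu$ is Lebesgue measure.} Its hypothesis is that a
finite matrix, determined by the weights and the support of $R_\steta$, has a left
inverse. We give a short proof of this theorem. We also reprove the two
accompanying results \cite[Theorems~8 and~13]{PZ}, in which suitable weights have
to be found.

\subsection{Earlier proofs in operator sampling}

Kailath \cite{Kai} and Bello \cite{Bel} proposed that a channel can be measured
when its spreading function occupies an area less than one. Proofs were given by
Kozek and Pfander \cite{KP} for rectangles and by Pfander and Walnut \cite{PW06}
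for general sets. The standard method converts the Zak transform of the response
into a linear system for the patches of the spreading function \cite{PW15}. For
rectangles, Hong and Pfander \cite{HP} use Fourier series instead. Higher
dimensions are treated in \cite{WPK}, and stationary stochastic channels in
\cite{OPZ}.

The proof in \cite{PZ} has four stages. It derives the linear system for the random
response, passes to an equation between covariance matrices, solves that equation
by a lemma on positive semi-definite matrices with prescribed support, and finally
reassembles the patches and expands the Zak transforms. The use of delta trains is
justified separately, by the stochastic modulation spaces of \cite{PZid}.

We bypass these stages. A row of the left inverse is used at the outset as a
sequence of weights on the response, and the resulting scalar series is summed.
This is correlation of an echo with a reference signal, a familiar device in radar.
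Like \cite{PZ}, we rely on Poisson summation, and the equations of the linear
system in \cite{PW15,PZ} are special cases of our identity \eqref{eq:key}. The
saving is that no system has to be set up, solved, or translated back. We also
regard $R_\steta$ as a deterministic spreading function in twice as many
variables, a view already suggested by the tensor Gabor matrices of \cite{PZ}.

For product supports, \cite{PZ} further needs the theorem of Lawrence, Pfander and
Walnut \cite{LPW} that generic Gabor frames in prime dimension are in general
linear position. That theorem rests on Chebotarev's theorem on minors of the
Fourier matrix. Malikiosis \cite{Mal} extended it to all dimensions and gave
windows of the form $\xi^{j^2}$; see \cite{Li} for recent constructions. We take a
window of this form and discard the few rows affected by its periodization. What
remains is a Vandermonde matrix, so none of these theorems is needed. The fact that
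a Gaussian probe leads to a Vandermonde matrix appears, for finitely many point
scatterers, in Aubel and B\"olcskei \cite[Section~V]{AB}.

\subsection{Overview of the paper}

The main theorem is Theorem~\ref{thm:main}. Its entire proof consists of
Lemma~\ref{lem:sum}, the expression \eqref{eq:Rf} for the autocorrelation of the
response, and one application of the former to the latter. The two accompanying
results are Theorems~\ref{thm:tensor} and~\ref{thm:wssus}. Only they use
Section~\ref{sec:patterns}. We take Poisson's formula and the basic calculus of
distributions from \cite{Hor}, and use no result from the literature on operator
sampling or Gabor frames.

\subsection{Finite-dimensional Gabor frames}

Throughout, $a,b>0$ and $L=1/(ab)$ is an integer. \emph{Periodic} means
$L$-periodic in each index, and vectors in $\CC^L$ are extended periodically. The
Gabor matrix $G$ of a window $c\in\CC^L$ has the columns
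\[
g_{k,n}[p]=c_{p-k}\,e(np/L),\qquad (k,n)\in\Z^2 .
\]
The column of $\GG$ with index $(k,n,k',n')$ has the entries
$g_{k,n}[p]\,\overline{g_{k',n'}[p']}$. (Placing the bar on the other factor would
conjugate the matrix and leave all ranks unchanged.) We write $G|_\Gamma$ and
$(\GG)|_\Lambda$ for the matrices formed by the columns indexed by
$\Gamma\subset\Z^2$ and $\Lambda\subset\Z^4$.

\section{Operator sampling}

\subsection{Deterministic operators}

We treat signals of $d=1$ and $d=2$ variables together, writing
\[
\nu\cdot x=\nu x\quad(d=1),\qquad \nu\cdot x=\nu_1x_1-\nu_2x_2\quad(d=2).
\]
The minus sign will account for the complex conjugate in an autocorrelation.
Poisson's formula states that
$b^{-d}\sum_{m}e(m\cdot\theta/b)=\sum_n\delta(\theta-bn)$, with sums over $\Z^d$
that converge absolutely on every test function. Writing $q=p+mL$, we get for any
periodic sequence $u$ on $\Z^d$
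\begin{equation}\label{eq:poisson}
b^{-d}\sum_{q\in\Z^d}u_q\,e(aq\cdot\theta)
=\sum_{n\in\Z^d}\Bigl(\sum_{p\bmod L}u_p\,e(n\cdot p/L)\Bigr)\delta(\theta-bn).
\end{equation}

Let $c$ be a periodic sequence on $\Z^d$, and let $F$ be a compactly supported
distribution on $\R^d\times\R^d$. We allow $F$ to take values in a Hilbert space,
although the main theorem needs only scalars. As in \eqref{eq:H}, the operator
with spreading function $F$ sends the delta train $\sum_l c_l\delta_{al}$ to
\begin{equation}\label{eq:y}
y(x)=\sum_{l\in\Z^d}c_l\int F(x-al,\xi)\,e(\xi\cdot x)\dd\xi .
\end{equation}
Integrals denote distributional pairings. Explicitly,
$\int y\varphi=\iint F\,V\varphi$ for a test function $\varphi$, where $V\varphi$
is the smooth function
\[
V\varphi(t,\xi)=\sum_l c_l\,\varphi(t+al)\,e\bigl(\xi\cdot(t+al)\bigr).
\]

\begin{definition}\label{def:rect}
Let $Q=[0,a)^d\times[0,b)^d$, and let $z_\lambda=(ak,bn)$ for
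$\lambda=(k,n)\in\Z^d\times\Z^d$. Given a finite index set $\Lambda$, a closed set
$U$ is \emph{$(a,b,\Lambda)$-rectified} if
$U\subset\bigcup_{\lambda\in\Lambda}(Q+z_\lambda)$. We then put
\[
W=\{z\in\R^{2d}\colon z+z_\lambda\notin U\text{ for all }\lambda\notin\Lambda\}.
\]
\end{definition}

The set $W$ is open because $U$ is compact. It contains $Q$ because the boxes
$Q+z_\lambda$ are disjoint.

\begin{lemma}\label{lem:sum}
Let $F$ be supported in an $(a,b,\Lambda)$-rectified set $U$, and let
$\lambda_0=(k_0,n_0)\in\Lambda$. Let $\alpha$ be a periodic sequence such that
\[
w_{k,n}=\sum_{p\bmod L}\alpha_p\,c_{p-k}\,e(n\cdot p/L)
\]
equals $1$ at $\lambda_0$ and $0$ on the rest of $\Lambda$. Then, on the open set
$W+z_{\lambda_0}$,
\begin{equation}\label{eq:det}
F(t,\nu)=b^{-d}\sum_{q\in\Z^d}\alpha_q\,e(n_0\cdot q/L-\nu\cdot x_q)\,y(x_q),
\qquad x_q=t+a(q-k_0).
\end{equation}
The series converges unconditionally as a distribution. If $F\in L^2$, it also
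converges unconditionally in $L^2$ on bounded sets.
\end{lemma}

\begin{proof}
Insert \eqref{eq:y} with $l=q-k$ and $\xi=\gamma+\theta$, and apply
\eqref{eq:poisson} to the bracket:
\begin{equation}\label{eq:key}
\begin{aligned}
b^{-d}\sum_q{}&\alpha_q\,y(s+aq)\,e\bigl(-\gamma\cdot(s+aq)\bigr)\\
&=\sum_k\int F(s+ak,\gamma+\theta)\,e(\theta\cdot s)
  \Bigl[b^{-d}\sum_q\alpha_q\,c_{q-k}\,e(aq\cdot\theta)\Bigr]\dd\theta\\
&=\sum_{k,n}w_{k,n}\,e(bn\cdot s)\,F(s+ak,\gamma+bn).
\end{aligned}
\end{equation}
To justify this, pair with a test function of $(s,\gamma)$. Only finitely many $k$
contribute, and for each of them the factor in front of the bracket becomes a
smooth, compactly supported function of $\theta$. On such functions
\eqref{eq:poisson} holds with absolute convergence.

For $(s,\gamma)\in W$, the terms of the last sum with $(k,n)\notin\Lambda$ vanish
by the definition of $W$. The hypothesis on $w$ leaves only
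$e(bn_0\cdot s)F(s+ak_0,\gamma+bn_0)$. Divide by $e(bn_0\cdot s)$ and set
$(s,\gamma)=(t-ak_0,\nu-bn_0)$. This gives \eqref{eq:det}, since $s+aq=x_q$ and
$-\gamma\cdot x_q-bn_0\cdot s=n_0\cdot q/L-\nu\cdot x_q$.

If $F\in L^2$, the last line of \eqref{eq:key} is locally square integrable. After
multiplication by $e(\gamma\cdot s)$, the first line is its Fourier series in
$\gamma$, with period $1/a$, and so converges in $L^2$ on bounded sets.
\end{proof}

\begin{remark}
The local formulas can be written as a single one. If $\chi\in C_c^\infty(W)$ and
its lattice translates sum to one, then
\begin{equation}\label{eq:glue}
F=\sum_{\lambda\in\Lambda}\chi(\,\cdot-z_\lambda)\,F,
\end{equation}
and \eqref{eq:det} may be inserted into each term. Such a $\chi$ always exists:
since $W$ projects onto the compact torus $\R^{2d}/(a\Z^d\times b\Z^d)$, some
nonnegative function in $C_c^\infty(W)$ has a positive periodization, and we divide
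by it. For $F\in L^2$, it suffices that $\chi$ be bounded, measurable and zero
outside a bounded subset of $W$, with translates summing to one. An example is the
indicator function of $Q$.
\end{remark}

\subsection{Stochastic operator Paley-Wiener spaces}

Let $\Omega$ be a probability space. By a \emph{random process} we mean a
distribution with values in $L^2(\Omega)$. Its autocorrelation is the distribution
defined, through the Schwartz kernel theorem, by
\[
\iint R_\steta(z;z')\,\psi(z)\,\overline{\psi'(z')}\dd z\dd z'
=\E\Bigl\{\int\steta\psi\ \overline{\int\steta\psi'}\Bigr\}
\]
for test functions $\psi,\psi'$. This covers white noise and the generalized
processes of \cite{PZid}. It also covers the processes with square integrable paths
used in \cite{PZ}, whenever these second moments exist; continuity in $\psi$ then
follows from the closed graph theorem. If $\E\|\steta\|_{L^2}^2<\infty$, then
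$R_\steta$ is the usual autocorrelation function and belongs to $L^2(\R^4)$.

\begin{definition}
For a compact set $U\subset\R^4$, the space $\StOPW(U)$ consists of the operators
\eqref{eq:H} with $\supp R_\steta\subseteq U$.
\end{definition}

If $U\subseteq S\times S$ with $S$ compact, then $\steta$ is supported in $S$, as
we see by taking $\psi'=\psi$ supported outside $S$. Hence the response
$\f=\HH\sum_l c_l\delta_{al}$ is given by \eqref{eq:y} with $d=1$ and $F=\steta$.
Since $\int\f\varphi=\iint\steta\,V\varphi$, its autocorrelation is
\begin{equation}\label{eq:Rf}
R_\f(x,x')=\sum_{l,l'\in\Z}c_l\,\overline{c_{l'}}
\iint R_\steta(x-al,\xi;x'-al',\xi')\,e(\xi x-\xi'x')\dd\xi\dd\xi'.
\end{equation}
Indeed, both sides send $\varphi\otimes\overline{\varphi'}$ to the pairing of
$R_\steta$ with $V\varphi\otimes\overline{V\varphi'}$, and such products determine
a distribution.

\subsection{Stochastic operators with product support}

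On product sets the process itself can be recovered. The following is
\cite[Theorem~8]{PZ} with an explicit window. Distances are measured in the maximum
norm, and $d=1$.

\begin{theorem}\label{thm:tensor}
Let $S\subset\R^2$ be compact with $\mu(S)<1$. There is an $\varepsilon>0$ such
that the following holds for all sufficiently large $L$, prime or not. Let
$a=b=L^{-1/2}$ and $c_p=2^{-p^2}$ for $0\le p<L$. Then there are at most $L$ pairs
$(k_j,n_j)$, and periodic sequences $(\alpha_{j,q})_{q\in\Z}$, such that every
$\HH\in\StOPW(S\times S)$ satisfies
\[
\steta(t,\nu)=aL\sum_j\chi(t-ak_j,\nu-bn_j)
\sum_{q\in\Z}\alpha_{j,q}\,e(n_jq/L-\nu x_{j,q})\,\f(x_{j,q}),
\]
where $x_{j,q}=t+a(q-k_j)$. Here $\chi$ is any smooth function supported within
distance $\varepsilon$ of $Q$ whose lattice translates sum to one. The series
converges in mean square on every test function. If
$\E\|\steta\|_{L^2}^2<\infty$, it converges in $L^2(\R^2\times\Omega)$, and $\chi$
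may be bounded and measurable instead of smooth.
\end{theorem}

\begin{proof}
Let $S_r$ be the closed $r$-neighborhood of $S$. Since $S$ is compact, we can
choose $\varepsilon$ with $\mu(S_{2\varepsilon})<1$. Let $\Gamma=\{(k_j,n_j)\}$
index the boxes whose closures meet $S_\varepsilon$. Then $S$ is
$(a,b,\Gamma)$-rectified, and $W$ contains all points within distance
$\varepsilon$ of $Q$.

For $a\le\varepsilon$ these boxes lie in $S_{2\varepsilon}$. Hence
$|\Gamma|\le\mu(S_{2\varepsilon})L$, and $\Gamma$ lies in a product of two
intervals of $K=O(\sqrt L)$ integers. Thus $|\Gamma|+K\le L$ for large $L$, and
$G|_\Gamma$ has a left inverse $[\alpha_{j,p}]$ by
Proposition~\ref{prop:window}(i) below. Apply Lemma~\ref{lem:sum} to $F=\steta$
with each row of this inverse, and use \eqref{eq:glue}.
\end{proof}

Grouping the terms by the residue of $q$ modulo $L$ expresses this series through
the Zak transform of $\f$, as in \cite{PZ}.

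\subsection{Stochastic operators with general support}

We come to the main theorem. In \cite{PZ} it is assumed in addition that $L$ is
prime and that $\Lambda$ is symmetric with $L^2$ elements. These assumptions play
no role here.

\begin{theorem}\label{thm:main}
Let $\Lambda=\{(k_j,n_j,k'_j,n'_j)\}_j\subset\Z^4$ be finite, and let
$U\subset\R^4$ be a closed set covered by the boxes
\[
Q_j=\bigl([0,a)\times[0,b)\bigr)^2+(ak_j,bn_j,ak'_j,bn'_j).
\]
Suppose that $c\in\CC^L$ is such that $(\GG)|_\Lambda$ has a left inverse
$[\alpha_{j,p,p'}]$, which we extend periodically in $p$ and $p'$. Let
$\HH\in\StOPW(U)$ and $\f=\HH\sum_l c_l\delta_{al}$. Then $R_\f$ determines
$R_\steta$. Namely, on an open set containing $Q_j$,
\begin{equation}\label{eq:main}
\begin{split}
R_\steta(t,\nu;t',\nu')=b^{-2}\sum_{q,q'\in\Z}
&\alpha_{j,q,q'}\,e\bigl((n_jq-n'_jq')/L\bigr)\\
&\times e(-\nu x_{j,q}+\nu'x'_{j,q'})\,R_\f(x_{j,q},x'_{j,q'}),
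\end{split}
\end{equation}
where $x_{j,q}=t+a(q-k_j)$ and $x'_{j,q'}=t'+a(q'-k'_j)$. The series converges
unconditionally as a distribution, and in $L^2(Q_j)$ if $R_\steta\in L^2(\R^4)$.
\end{theorem}

\begin{proof}
Equation \eqref{eq:Rf} is \eqref{eq:y} for $d=2$, with $F=R_\steta$, $y=R_\f$ and
the weights $c_l\overline{c_{l'}}$. For $\alpha=(\alpha_{j,p,p'})_{p,p'}$, the
values of $w$ on $\Lambda$ form the $j$th row of the product of the left inverse
with $(\GG)|_\Lambda$, that is, of the identity matrix. So Lemma~\ref{lem:sum}
applies, and \eqref{eq:det} is \eqref{eq:main}. The open sets on which
\eqref{eq:main} holds cover $U$, and $R_\steta$ vanishes outside $U$.
\end{proof}

\begin{remark}
To compare with \cite{PZ}, let $R_\steta\in L^2$, put $q=p-mL$ and $q'=p'-m'L$,
and sum over the boxes:
\begin{align*}
R_\steta=b^{-2}\sum_j\mathbf 1_{Q_j}\sum_{p,p'=0}^{L-1}
&\alpha_{j,p,p'}\,e\bigl(ab(n_jp-n'_jp')\bigr)\\
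&\times\sum_{m,m'\in\Z}e(-\nu x+\nu'x')\,R_\f(x,x'),
\end{align*}
with $x=t-a(k_j+mL-p)$ and $x'=t'-a(k'_j+m'L-p')$. For distributions, the smooth
cutoffs of \eqref{eq:glue} replace the indicator functions.

This is the formula of \cite[Theorem~12]{PZ} with two misprints corrected. The
factors $\mathbf 1_{Q_j}$ are omitted there, which makes the right-hand side
periodic in $\nu$. Also, the last exponent is printed with $a(k_j+mL+p)$ in place
of $x$, and similarly for $x'$. Our phase agrees with the last display in the proof
of \cite[Theorem~8]{PZ}.
\end{remark}

An operator is \emph{wide-sense stationary with uncorrelated scattering} (WSSUS) if
$R_\steta=C_\steta(t,\nu)\,\delta(t-t')\,\delta(\nu-\nu')$, where $C_\steta$ is
called the \emph{scattering function}. Theorem~\ref{thm:main} applies to this
singular autocorrelation as it stands, and gives the recovery asserted in
\cite[Theorem~13]{PZ}.

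\begin{theorem}\label{thm:wssus}
Let $S\subset\R^2$ be a compact set of any area. For all sufficiently large $L$,
with $a$, $b$ and $c$ as in Theorem~\ref{thm:tensor}, formula \eqref{eq:main}
recovers $R_\steta$, and hence $C_\steta$, for every WSSUS operator with
$\supp C_\steta\subseteq S$.
\end{theorem}

\begin{proof}
Let $\Gamma$ index the planar boxes that meet $S$. It lies in a product of two
intervals of $K=O(\sqrt L)$ integers, so $3K\le L$ for large $L$. The boxes indexed
by $\Lambda=\{(\lambda,\lambda)\colon\lambda\in\Gamma\}$ cover
$U=\{(z;z)\colon z\in S\}$. By Proposition~\ref{prop:window}(ii), the matrix
$(\GG)|_\Lambda$ has a left inverse, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Permissible patterns}\label{sec:patterns}

In the terminology of \cite{PZ}, a support pattern $\Lambda$ is \emph{permissible}
if $(\GG)|_\Lambda$ is left invertible for some window; see \cite{LKP} for further
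work on such patterns. Theorems~\ref{thm:tensor} and~\ref{thm:wssus} involve only
$K=O(\sqrt L)$ consecutive translations. We can therefore afford to give up $K$
rows of $G$, and on the remaining rows the periodization of $c$ is invisible.

\begin{proposition}\label{prop:window}
Let $c_p=2^{-p^2}$ for $0\le p<L$, and let $\Gamma\subseteq I\times J$, where $I$
and $J$ each consist of $K$ consecutive integers.
\begin{enumerate}
\item[(i)] If $|\Gamma|+K\le L$, then $G|_\Gamma$ has linearly independent columns.
\item[(ii)] If $3K\le L$ and $\Lambda=\{(\lambda,\lambda)\colon\lambda\in\Gamma\}$,
then $(\GG)|_\Lambda$ has linearly independent columns.
\end{enumerate}
\end{proposition}

\begin{proof}
Keep only the rows $p=r+\max I$ with $0\le r<L-K$. For these we have $0\le p-k<L$
for all $k\in I$, so that
\[
g_{k,n}[p]=2^{-(p-k)^2}e(np/L)=2^{-p^2}\,2^{-k^2}\,\zeta_{k,n}^{\,p},
\qquad \zeta_{k,n}=4^k\,e(n/L).
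\]
The numbers $\zeta_{k,n}$, $(k,n)\in I\times J$, are nonzero and distinct, since
$K\le L$. Rescaling rows and columns gives the Vandermonde matrix
$[\zeta_\lambda^{\,r}]$ with $L-K$ rows and $|\Gamma|$ columns. This proves (i).

In (ii), the same rescaling gives the matrix
$[\zeta_\lambda^{\,r}\,\overline{\zeta_\lambda}^{\,r'}]$ with $0\le r,r'<L-K$. The
coefficients $\beta_\lambda$ of a linear relation among its columns thus satisfy
$\sum_\lambda\beta_\lambda P(\zeta_\lambda)=0$ for every polynomial $P$ in $\zeta$
and $\overline\zeta$ of degree less than $L-K$ in each. Given $(k,n)\in\Gamma$,
take
\[
P(\zeta)=\prod_{l\in I\setminus\{k\}}\bigl(\zeta\overline\zeta-16^{\,l}\bigr)
\prod_{m\in J\setminus\{n\}}(\zeta-\zeta_{k,m}).
\]
Its degrees are at most $2K-2<L-K$, and $\zeta_{k,n}$ is the only node at which it
does not vanish. Hence $\beta_{k,n}=0$.
\end{proof}

\begin{remark}
In (i), and hence in Theorem~\ref{thm:tensor}, the unimodular window
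$c_p=e^{ip^2}$ works as well. Its nodes $e^{-2ik}e(n/L)$ are distinct because $\pi$
is irrational. Part (i) is weaker than the theorems of \cite{LPW,Mal}, which allow
any $L$ distinct columns. The strict inequality $\mu(S)<1$ is what makes it
sufficient.
\end{remark}

\section{Conclusion}

The reconstruction theorem for stochastic operators follows from one application of
Poisson's formula and one use of the left inverse. Probability enters only through
the expression for the autocorrelation of the response, and the same computation
serves for ordinary and generalized processes. For product and WSSUS supports, a
single explicit window supplies the inverse. We make no claim about the numerical
conditioning of this window, and we do not address the classification of general
permissible patterns.

\end{document}
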